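\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Multipliers of type $(0,0)$]{Fourier multipliers of type $(0,0)$ beyond the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every pair $1<p\le r<\infty$, including all $p=r\ne2$, we realize arbitrary matrices from $\ell^p_n$ to $\ell^r_n$ as Fourier multipliers from $L^p$ to $L^r$, linearly and with frequencies of polynomial size. Consequently, every multiplier theorem stated in terms of the size of subexponentially many coefficients of the symbol loses a fixed positive number of derivatives. We also show that, immediately above the critical order, the boundedness problem for multipliers of type $(0,0)$ on $F_p^{s,q}$ and $B_p^{s,q}$ contains the boundedness problem for all infinite matrices on $\ell^p$.
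\end{abstract}

\maketitle

\section{\textbf{Introduction}}

We write $\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and $a(D)f=(a\widehat f\,)^\vee$. For $1\le p\le r\le\infty$, the space $M_p^r$ consists of the multipliers $a$ for which $a(D):L^p(\R^d)\to L^r(\R^d)$ is bounded, and it carries the operator norm. A smooth multiplier belongs to the class $\mathcal S^m_{0,0}$ if
\[
|\partial^\alpha a(\xi)|\le C_\alpha(1+|\xi|)^m\qquad\text{for every multi-index }\alpha .
\]
The action of this class on Triebel--Lizorkin and Besov spaces was determined by Park \cite{Pa}. A special case of the results there is the following.

\begin{theoremA}
Let $1<p<\infty$, $p\neq2$, $s\in\R$, $0<q\le\infty$, and $a\in\mathcal S^m_{0,0}$ with $m=-d|1/2-1/p|$. Then $a(D)$ is bounded on $B_p^{s,q}$, and
\begin{equation}\label{map}
a(D):F_p^{s,\infty}\to F_p^{s,p}\ \text{ if }p<2,\qquad a(D):F_p^{s,p}\to F_p^{s,1}\ \text{ if }p>2 .
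\end{equation}
For each larger $m$ these assertions fail for some $a\in\mathcal S^m_{0,0}$.
\end{theoremA}

Above the critical order one would like to know which individual symbols give bounded operators. This is a form of the multiplier problem, which asks for a description of $M_p^r$. There are classical answers on four lines (see \cite{Ho}). If $p=1$ or $r=\infty$, the kernel has to lie in a Lebesgue space or be a finite measure. If $p=2$ or $r=2$, membership depends only on $|a|$.

Away from these lines one has sufficient conditions that are sharp for \emph{classes} of symbols, such as Theorem A and the theorems of H\"ormander and Marcinkiewicz. For radial multipliers there are characterizations in certain ranges, due to Garrig\'os and Seeger \cite{GS} on radial functions and to Heo, Nazarov and Seeger \cite{HNS} on general functions. The latter paper records the common belief that general $L^p$ multipliers have no reasonable characterization. An early result in this direction is Zafran's theorem \cite{Za} that $M_p^p$ is not an interpolation space between $M_1^1$ and $M_2^2$. One could still hope for a criterion that is correct up to an arbitrarily small loss of derivatives, which would suffice for problems such as the Bochner--Riesz conjecture. We show that no size condition of subexponential length does this. The reason is that, at a polynomial cost in the frequency, translation invariance is no restriction at all.

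Call a pair $(p,r)$ \emph{admissible} if
\[
1<p\le r<\infty,\qquad r\ne p',\qquad \min(r,p')\text{ is not an even integer}.
\]
All pairs with $1<p\le r<2$ or $2<p\le r<\infty$ are admissible, and so is almost every pair with $p<2<r$. Let $\|A\|_{p\to r}$ denote the norm of a matrix $A$ from $\ell^p$ to $\ell^r$. Our main result is the following.

\begin{theorem}\label{finite}
Let $(p,r)$ be admissible. There is a constant $C$ with the following property. For every $n\ge2$ there are an abelian group $G$ of order at most $n^C$ and a linear map $J$ from $\C^{n\times n}$ to the convolution operators on $G$ such that
\[
\|A\|_{p\to r}\le\|J(A)\|_{L^p(G)\to L^r(G)}\le C\|A\|_{p\to r}.
\]
Moreover, there are disjointly supported unit vectors $F_1,\dots,F_n\in L^p(G)$ and disjointly supported unit vectors $F_1^*,\dots,F_n^*\in L^{r'}(G)$ such that $A_{ij}=\langle J(A)F_j,F_i^*\rangle$ for all $A$.
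\end{theorem}

To state the Euclidean version, fix an even Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and $\operatorname{supp}\widehat\varphi\subset\{|\xi|\le1/4\}$, and put $\chi=\widehat\varphi^{\,3}$. Let $Y_R$ be the space of symbols
\[
a(\xi)=\sum_{\nu\in\Z^d,\ |\nu|\le R}c_\nu\,\chi(\xi-\nu),\qquad c_\nu\in\C.
\]
Sums of this kind with random signs are the counterexamples of \cite{Pa}.

\begin{theorem}\label{euclid}
Let $(p,r)$ be admissible and $\epsilon>0$. There is a constant $C$ such that for every $n\ge2$ and $R\ge n^C$ there are linear maps $\mathcal J:\C^{n\times n}\to Y_R$ and $\mathcal P:M_p^r\to\C^{n\times n}$ with
\[
\mathcal P\mathcal JA=A,\qquad\|\mathcal JA\|_{M_p^r}\le C\|A\|_{p\to r},\qquad\|\mathcal Pa\|_{p\to r}\le Cn^\epsilon\|a\|_{M_p^r}.
\]
The factor $n^\epsilon$ can be omitted if $R$ is sufficiently large in terms of $n$.
\end{theorem}

A norm on $\C^K$ is a \emph{lattice norm} if it is monotone in the moduli of the coordinates. By a \emph{size norm of length} $K\ge2$ on $Y_R$ we mean a norm
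\begin{equation}\label{size}
\|a\|_*=\inf\{\|c\|_X:\ c\in W,\ \Pi c=a\},
\end{equation}
where $\|\cdot\|_X$ is a lattice norm on $\C^K$, $W\subset\C^K$ is a subspace, and $\Pi:W\to Y_R$ is linear and onto. The lattice norm is arbitrary and need not be explicit.

When $\Pi$ is injective, \eqref{size} measures the size of $K$ linear functionals of $a$. These may be values or differences of the symbol or the kernel, or their coefficients in any number of wavelet or wave packet systems. Discretized Sobolev, Besov, Triebel--Lizorkin, Herz and variation norms have this form, and so do Carleson measure and maximal function conditions on such coefficients. When $W=\C^K$ we get atomic decompositions. Maxima and infimal convolutions of size norms are again size norms, and the lengths add.

\begin{theorem}\label{nogo}
Let $(p,r)$ be admissible. There are constants $\gamma,c_0>0$ with the following property. If $R\ge1$ and $\|\cdot\|_*$ is a size norm of length $K$ with $\|a\|_{M_p^r}\le\|a\|_*$ on $Y_R$, then some nonzero $a\in Y_R$ satisfies
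\[
\|a\|_*\ge c_0\,R^\gamma(\log K)^{-3/2}\,\|a\|_{M_p^r}.
\]
\end{theorem}

Thus a sufficient condition with $K=\exp(R^{o(1)})$ wastes at least $\gamma$ derivatives on some symbols. Exponential length does suffice, since any norm on $Y_R$ is comparable to a maximum of $\exp(CR^d)$ functionals.

Finally we return to Theorem A. Its conclusion turns into the general matrix problem as soon as the symbol estimates are relaxed by any unbounded factor.

\begin{theorem}\label{critical}
Let $1<p<\infty$, $p\ne2$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a linear map $A\mapsto a_A$, defined on infinite matrices with bounded entries, such that
\begin{equation}\label{symb}
|\partial^\alpha a_A(\xi)|\le C_\alpha\sup_{i,j}|A_{ij}|\;\omega(|\xi|)(1+|\xi|)^{-d|1/2-1/p|}
\end{equation}
for all $\alpha$, and the following are equivalent.
\begin{enumerate}
\item $A$ is bounded on $\ell^p$.
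\item For all $s\in\R$ and $0<q\le\infty$, $a_A(D)$ is bounded on $B_p^{s,q}$ and satisfies \eqref{map}. In particular it is bounded on $L^p$.
\item For some $s\in\R$ and $0<q\le\infty$, $a_A(D)$ is bounded on $F_p^{s,q}$ or on $B_p^{s,q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
On the four classical lines the $M_p^r$ norm on $Y_R$ is comparable to a size norm of length $O(R^d)$, so Theorem \ref{nogo} is false there. We have not decided the remaining exceptional pairs, namely those with $p<2<r$ and either $r=p'$ or $\min(r,p')\in\{4,6,\dots\}$. The exponent $\gamma$ given by the proof is small, and we do not know its best value.
\end{remark}

Matrices have been placed inside multiplier spaces before, by attaching their entries to sums of two independent sets of characters; see \cite{Ar} and the work of Pisier cited there. That construction uses groups of exponential order and does not reproduce the $\ell^p$ operator norm.

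For Theorem \ref{finite} we need $n$ convolution operators with two properties. They must have a common extremal \emph{output}, so that the terms of $\sum_jA_{ij}x_j$ can interfere. They must also have essentially disjoint extremal \emph{inputs}. This is impossible on $L^2$. For $r<p'$ we obtain a pair of operators with a very weak form of these properties from the fact that $|\cos\theta|^{p'}$ is smoother than $|\cos\theta|^r$. The inequalities satisfied by this pair describe a noisy binary channel, and tensor products along an error-correcting code give the required family.

Amplifying a small effect of a non-even exponent to a power gain is familiar from the majorant problem \cite{GR,MS}. The coding step is the standard Bhattacharyya bound \cite{Ga}. The passage to $\R^d$ is a quantitative transference in the spirit of de Leeuw \cite{dL}, and Theorem \ref{nogo} uses a quantitative form of Pisier's property $(\alpha)$ \cite{Pi}. The summation over scales in Theorem \ref{critical} is an elementary instance of the endpoint phenomenon in \cite{PRS,Pa}.

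Section \ref{prelim} contains preliminary facts. Theorems \ref{finite} and \ref{euclid} are proved in Sections \ref{s3} and \ref{s4}, and the two applications in Section \ref{s5}.

Throughout, $\Z_N=\Z/N\Z$, $e(x)=e^{2\pi ix}$, and the pairing $\langle f,g\rangle=\int fg$ is bilinear. On a compact group $L^p$ refers to the Haar probability measure, while $\ell^p$ refers to counting measure. Constants may depend on the exponents and on $d$, but never on $n$.

\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Let $\{\Lambda_k\}_{k\ge0}$ be inhomogeneous Littlewood--Paley operators whose symbols sum to $1$ and are supported, for $k\ge1$, in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. For $p<\infty$,
\[
\|f\|_{B_p^{s,q}}=\|\{2^{sk}\Lambda_kf\}\|_{\ell^q(L^p)},\qquad\|f\|_{F_p^{s,q}}=\|\{2^{sk}\Lambda_kf\}\|_{L^p(\ell^q)}.
\]
If $p>1$ and $\widehat f$ is supported in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then both quantities are comparable to $2^{sk}\|f\|_p$.

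\subsection{Tensor products}
We repeatedly use Minkowski's inequality in the form
\begin{equation}\label{mink}
\big\|\|h(x,y)\|_{L^p_x}\big\|_{L^r_y}\le\big\|\|h(x,y)\|_{L^r_y}\big\|_{L^p_x},\qquad p\le r.
\end{equation}
The next lemma is a standard consequence of it; compare \cite{Be}.

\begin{lemma}\label{tensor}
Let $1\le p\le r<\infty$. For linear maps $A,B$ from a vector space into an $L^r$ space and an $L^p$ space, respectively, write $A\prec B$ if $\|Af\|_r\le\|Bf\|_p$ for all $f$.
\begin{enumerate}
\item If $A_1\prec B_1$ and $A_2\prec B_2$, then $A_1\otimes A_2\prec B_1\otimes B_2$.
\item If $A\prec B$ over the real scalars, then the same holds for the complexifications.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $A_1\prec B_1$ with the second variable fixed, then \eqref{mink}, and then $A_2\prec B_2$. For (2), apply the hypothesis to $\operatorname{Re}(e^{iy}f)$, take the $L^r$ norm in $y\in[0,2\pi]$, and use \eqref{mink} on the right. The factor $\|\cos\|_r$ appears on both sides and cancels.
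\end{proof}

In particular, $L^p\to L^r$ operator norms are submultiplicative under tensor products.

\subsection{Powers of the cosine}
For $u\ge1$ we have $|\cos\theta|^u=\sum_{l\in2\Z}c_u(l)e^{il\theta}$, where
\[
c_u(l)=\frac{\Gamma(u+1)}{2^u\,\Gamma(1+\frac{u+l}2)\,\Gamma(1+\frac{u-l}2)}.
\]
By the reflection formula and Stirling's formula,
\begin{equation}\label{coef}
|c_u(l)|\lesssim(1+|l|)^{-u-1},\qquad l\in2\Z,
\end{equation}
and the reverse inequality holds when $u$ is not an even integer. This gives a version of the well-known fact that smooth perturbations of a Euclidean norm embed in $L^u$ (see \cite{Ko}).

\begin{lemma}\label{weight}
Suppose $u\ge1$ is not an even integer. There is $c>0$ such that the following holds. If $N$ is even and $\mu(\zeta)=1+\sum_{l\in\Z}\mu_le^{il\zeta}$ is real, with
\[
\sum_l(1+|l|)^{u+1}|\mu_l|\le cN^{-u-1},
\]
then there is a continuous, strictly positive, $2\pi/N$-periodic function $w$ such that
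\[
\int_0^{2\pi}|\cos(\theta-b)|^uw(\theta)\frac{d\theta}{2\pi}=\mu(Nb)\qquad\text{for all }b.
\]
\end{lemma}

\begin{proof}
Take $w(\theta)=c_u(0)^{-1}+\sum_l\mu_l\,c_u(lN)^{-1}e^{ilN\theta}$. The series is bounded by a constant times $c$.
\end{proof}

We write $L^u(w)$ for the Lebesgue space of the measure $w\,d\theta/2\pi$ on the circle.

\subsection{Exponential sums}
If $M$ is odd and $a$ is prime to $M$, then $|\sum_{y\in\Z_M}e((ay^2+by)/M)|=\sqrt M$. If $M>3$ is prime and $Q$ is a cubic polynomial over $\Z_M$, then $|\sum_{y\in\Z_M}e(Q(y)/M)|\le2\sqrt M$ by Weil's theorem \cite{We}.

\section{Proof of Theorem \ref{finite}}\label{s3}

If $J$ works for $(r',p')$, then $A\mapsto J(A^{\mathsf T})^{\mathsf T}$ works for $(p,r)$, with the two families of unit vectors interchanged. We may therefore assume in this section that
\begin{equation}\label{range}
1<p\le r<p'\quad\text{and $r$ is not an even integer}.
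\end{equation}
In particular $p<2<p'$.

\subsection{Two operators with a common extremal output}
For $f$ on $\Z_N$ and $j\in\{0,1\}$, define
\[
K_jf(\theta)=\frac1N\sum_{x\in\Z_N}f(x)\cos\Big(\theta+\frac{\pi j}N-\frac{2\pi x}N\Big).
\]

\begin{lemma}\label{pair}
There exist an even $N$, strictly positive continuous $2\pi/N$-periodic weights $w_1,w_2$, positive numbers $\alpha_0,\alpha_1,z_0,z_1$, and two different probability distributions $P_0,P_1$ on $\{0,1\}$ such that, for all $f:\Z_N\to\C$ and $i,j\in\{0,1\}$,
\begin{align}
\alpha_0\|K_0f\|_{L^p(w_1)}^p+\alpha_1\|K_1f\|_{L^p(w_1)}^p&\le\|f\|_{L^p(\Z_N)}^p,\label{a}\\
P_j(i)\,z_j\|K_jf\|_{L^r(w_2)}^p&\le\alpha_i\|K_if\|_{L^p(w_1)}^p.\label{b}
\end{align}
Moreover, there are unit vectors $\phi_0,\phi_1\in L^p(\Z_N)$ and a unit vector $U\in L^r(w_2)$ with
\begin{equation}\label{c}
z_0^{1/p}K_0\phi_0=z_1^{1/p}K_1\phi_1=U.
\end{equation}
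\end{lemma}

\begin{proof}
Fix $\tau$ with $r+1<\tau<p'+1$. For a large even $N$ put
\[
\varepsilon=N^{-\tau},\qquad\mu(\zeta)=1+\varepsilon(\cos\zeta-\sin^2\zeta).
\]
The functions $\mu-1$ and $\mu^{r/p}-1$ are $O(\varepsilon)$ in every $C^k$ norm, and $\tau>r+1\ge p+1$. Hence, for large $N$, Lemma \ref{weight} gives a weight $w_1$ for the exponent $p$ and the function $\mu$, and a weight $w_2$ for the exponent $r$ and the function $\mu^{r/p}$.

By Lemma \ref{tensor}(2) we need only consider real $f$. Then $K_0f(\theta)=\rho\cos(\theta-b)$ for some $\rho\ge0$ and $b\in\R$, and
\begin{equation}\label{norms}
\|K_jf\|_{L^p(w_1)}^p=\|K_jf\|_{L^r(w_2)}^p=\rho^p\mu(Nb-\pi j).
\end{equation}
Observe that
\[
\frac1N\sum_{x\in\Z_N}\Big|\cos\Big(b-\frac{2\pi x}N\Big)\Big|^{p'}=\Theta(Nb),\qquad\Theta(\zeta):=\sum_{l\in\Z}c_{p'}(lN)e^{il\zeta}.
\]
Let $\Psi=\Theta^{-p/p'}$. Since $\rho=K_0f(b)$, H\"older's inequality gives
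\begin{equation}\label{holder}
\rho^p\,\Psi(Nb)\le\|f\|_p^p.
\end{equation}
The function $\Psi$ is even and $2\pi$-periodic. By \eqref{coef} and $p'>2$, it differs from the positive constant $c_{p'}(0)^{-p/p'}$ by $O(N^{-p'-1})$ in $C^2$. This error is $o(\varepsilon)$.

Define $\alpha_0,\alpha_1$ by
\[
\alpha_0+\alpha_1=\tfrac12(\Psi(0)+\Psi(\pi)),\qquad\varepsilon(\alpha_0-\alpha_1)=\tfrac12(\Psi(0)-\Psi(\pi)).
\]
As $N\to\infty$, they tend to the same positive limit. The function
\[
E(\zeta)=\Psi(\zeta)-(\alpha_0+\alpha_1)-\varepsilon(\alpha_0-\alpha_1)\cos\zeta
\]
vanishes together with its derivative at $0$ and $\pi$, and $|E''|\lesssim N^{-p'-1}$. Thus $|E(\zeta)|\lesssim N^{-p'-1}\sin^2\zeta$. For large $N$, which we now fix, it follows that
\begin{equation}\label{touch}
\Psi(\zeta)-\alpha_0\mu(\zeta)-\alpha_1\mu(\zeta-\pi)=E(\zeta)+\varepsilon(\alpha_0+\alpha_1)\sin^2\zeta\ge0,
\end{equation}
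with equality at $0$ and $\pi$. Together with \eqref{norms} and \eqref{holder}, this proves \eqref{a}.

Let $\vartheta=(1-\varepsilon)/(1+\varepsilon)$. The inequality $\mu(\zeta-\pi)\ge\vartheta\mu(\zeta)$ is equivalent to $1-\cos\zeta\ge\varepsilon\sin^2\zeta$, so it holds for all $\zeta$. Hence \eqref{b} follows from \eqref{norms} if we put
\[
z_j=\alpha_j+\vartheta\alpha_{1-j},\qquad P_j(i)=\alpha_i\vartheta^{|i-j|}/z_j.
\]
We have $P_0\ne P_1$ because $\vartheta<1$.

Finally, let $b_j=\pi j/N$ and consider the function
\[
x\mapsto|\cos(b_j-2\pi x/N)|^{p'-2}\cos(b_j-2\pi x/N).
\]
It is invariant under $x\mapsto j-x$, whereas $\sin(b_j-2\pi x/N)$ changes sign. Therefore a positive multiple $g_j$ of it satisfies $K_0g_j(\theta)=\cos(\theta-b_j)$, that is, $K_jg_j=\cos$. For $g_j$ there is equality in \eqref{holder}. By the equality in \eqref{touch},
\[
\|g_j\|_p^p=\Psi(\pi j)=(1+\varepsilon)z_j.
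\]
So \eqref{c} holds with $\phi_j=g_j/\|g_j\|_p$ and $U=(1+\varepsilon)^{-1/p}\cos$, and $U$ has norm $1$ by \eqref{norms}.
\end{proof}

\subsection{Amplification along a code}

\begin{lemma}\label{column}
For every $n\ge2$ there are $t\le C\log n$, $L\le n^C$, and convolution operators $T_{j,l}$ on $G_1=\Z_N^t$, where $1\le j\le n$ and $1\le l\le L$, such that
\begin{equation}\label{col}
\Big(\sum_{j=1}^n\Big(\sum_{l=1}^L\|T_{j,l}f\|_r^r\Big)^{p/r}\Big)^{1/p}\le8\|f\|_p.
\end{equation}
Moreover, there are unit vectors $f_j\in L^p(G_1)$ and functions $u_l$, independent of $j$, such that $T_{j,l}f_j=u_l$ and $\sum_l\|u_l\|_r^r=1$.
\end{lemma}

\begin{proof}
For $v,\sigma\in\{0,1\}^t$ put
\[
\mathcal L_v=\bigotimes_{k=1}^tz_{v_k}^{1/p}K_{v_k},\qquad\mathcal B_\sigma=\bigotimes_{k=1}^t\alpha_{\sigma_k}^{1/p}K_{\sigma_k},\qquad P_v(\sigma)=\prod_{k=1}^tP_{v_k}(\sigma_k).
\]
Let $W_1,W_2$ be the $t$-fold products of the measures given by $w_1,w_2$. By \eqref{a}, \eqref{b} and Lemma \ref{tensor},
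\begin{equation}\label{channel}
P_v(\sigma)\|\mathcal L_vf\|_{L^r(W_2)}^p\le\|\mathcal B_\sigma f\|_{L^p(W_1)}^p,\qquad\sum_\sigma\|\mathcal B_\sigma f\|_{L^p(W_1)}^p\le\|f\|_p^p.
\end{equation}

Since $P_0\ne P_1$, the number $\beta=\sum_i\sqrt{P_0(i)P_1(i)}$ is less than $1$. Choose $t\le C\log n$ with $n\beta^{t/4}\le1/2$ and $n\le e^{t/8}$. A Hamming ball of radius $t/4$ has at most $e^{-t/8}2^t$ points. So we can greedily select $v^1,\dots,v^n\in\{0,1\}^t$ with mutual distances at least $t/4$. The sets
\[
D_j=\{\sigma:P_{v^j}(\sigma)>P_{v^i}(\sigma)\text{ for all }i\ne j\}
\]
are disjoint, and
\[
1-P_{v^j}(D_j)\le\sum_{i\ne j}\sum_\sigma\sqrt{P_{v^j}(\sigma)P_{v^i}(\sigma)}\le n\beta^{t/4}\le\tfrac12.
\]
Sum the first inequality in \eqref{channel}, with $v=v^j$, over $\sigma\in D_j$ and then over $j$. This gives
\begin{equation}\label{cont}
\sum_{j=1}^n\|\mathcal L_{v^j}f\|_{L^r(W_2)}^p\le2\|f\|_p^p.
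\end{equation}
By \eqref{c}, the unit vectors $f_j=\bigotimes_k\phi_{v^j_k}$ satisfy $\mathcal L_{v^j}f_j=U^{\otimes t}$.

It remains to discretize $W_2$. The ranges of the $\mathcal L_v$ lie in the span $\mathcal E$ of the $2^t$ functions $e^{i(\pm\theta_1\pm\dots\pm\theta_t)}$. Since $w_2$ is bounded below, $\|F\|_\infty\le C^t\|F\|_{L^r(W_2)}$ on $\mathcal E$. Let $|W_2|\le C^t$ be the total mass of $W_2$. Choose $\theta^1,\dots,\theta^L$ independently with law $W_2/|W_2|$, and set
\[
\|F\|_\#^r=\frac{|W_2|}L\sum_{l=1}^L\frac1{N^t}\sum_{x\in G_1}|F(\theta^l+2\pi x/N)|^r.
\]
By the periodicity of $w_2$, the expectation of this quantity is $\|F\|^r_{L^r(W_2)}$. For a fixed unit vector $F\in\mathcal E$, Hoeffding's inequality shows that $3/4\le\|F\|_\#\le5/4$ outside an event of probability $2\exp(-LC^{-t})$.

The unit sphere of $\mathcal E$ has a $1/8$-net with at most $17^{2^{t+1}}$ elements. Taking $L=C_1^t$ with a large integer $C_1$, we find a sample for which these bounds hold on the whole net. The supremum of $\|F\|_\#$ on the sphere is then at most $\frac54\cdot\frac87=\frac{10}7$, and the infimum is at least $\frac34-\frac18\cdot\frac{10}7>\frac12$. Define
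\[
T_{j,l}f(x)=\|U^{\otimes t}\|_\#^{-1}\,(|W_2|/L)^{1/r}\,(\mathcal L_{v^j}f)(\theta^l+2\pi x/N).
\]
These are convolution operators on $G_1$. Inequality \eqref{col} follows from \eqref{cont}, and the functions $u_l=T_{j,l}f_j$ have the stated properties.
\end{proof}

\subsection{From vector-valued to scalar operators}

\begin{lemma}\label{row}
For every $L\ge2$ there are an abelian group $H$ of order at most $L^C$ and disjointly supported unit vectors $\kappa_1,\dots,\kappa_L\in\ell^r(H)$ such that
\begin{equation}\label{rowest}
\Big\|\sum_l\kappa_l*h_l\Big\|_{\ell^r(H)}\le C\Big\|\Big(\sum_l|h_l|^r\Big)^{1/r}\Big\|_{\ell^p(H)}.
\end{equation}
Here convolution is taken with respect to counting measure.
\end{lemma}

\begin{proof}
In both cases below, $M>\max(L,3)$ is a prime bounded by a fixed power of $L$.

\emph{The case $r<2$.} Take $M^{1/r-1/2}\ge L$ and $H=\Z_M\times\Z_L$, and let
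\[
\kappa_l(y,z)=M^{-1/r}e(ly^2/M)\,\delta_l(z).
\]
Since $p\le r$, it is enough to prove \eqref{rowest} with $\ell^r(H)$ on the right. After translating each $h_l$ in $z$ and fixing $z$, we may work on $\Z_M$. Put $\psi_{l,y}(x)=M^{-1/2}e(l(x-y)^2/M)$. By H\"older's inequality,
\[
\Big\|\sum_l\kappa_l*h_l\Big\|_{\ell^r}\le\Big\|\sum_{l,y}h_l(y)\psi_{l,y}\Big\|_{\ell^2}.
\]
For each $l$ the vectors $\psi_{l,y}$ form an orthonormal basis, and vectors with different $l$ have inner products of modulus $M^{-1/2}$. The Gram matrix is thus $I+Z$, with $\|Z\|_{1\to\infty}\le M^{-1/2}$ and $\|Z\|_{2\to2}\le L$. Interpolation gives $\|Z\|_{r\to r'}\le M^{1/2-1/r}L\le1$. So the square of the right-hand side is at most $\|h\|_{\ell^2}^2+\|h\|_{\ell^r}^2\le2\|h\|_{\ell^r}^2$.

\emph{The case $r>2$.} Now $p<r'$ by \eqref{range}. Define $\eta$ by $\eta^{1-p/r'}=1/L$, put $B=L\eta^{-p}$, and take $M-1\ge B^{r+2}$. On $H=\Z_M^2$ let
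\[
\kappa_l=(M-1)^{-1/r}\sum_{y\ne0}e(y^3/M)\,\delta_{(y,ly^2)}.
\]
Convolution with $\kappa_l$ has norm $(M-1)^{-1/r}$ from $\ell^1$ to $\ell^\infty$. By Weil's bound its norm on $\ell^2$ is at most $3\sqrt M(M-1)^{-1/r}$. Hence its norm from $\ell^{r'}$ to $\ell^r$ is $O(1)$.

Write $|h|=(\sum_l|h_l|^r)^{1/r}$ and assume $\||h|\|_{\ell^p}=1$. Split $h=h'+h''$, where $h'$ is the restriction of $h$ to $\{|h|\le\eta\}$. Then $\|h_l'\|_{\ell^{r'}}\le\eta^{1-p/r'}=1/L$, so $h'$ contributes $O(1)$.

The function $\sum_l\kappa_l*h_l''$ is a sum of at most $B$ terms $h_l(x)\kappa_l(\cdot-x)$. They are supported on the graphs of distinct quadratic polynomials, and two such graphs meet in at most two points. So at most $B^2$ points lie on more than one graph, and
\[
\Big\|\sum_l\kappa_l*h_l''\Big\|_{\ell^r}^r\le\sum_{x,l}|h_l(x)|^r+\frac{B^{r+2}}{M-1}\le2.\qedhere
\]
\end{proof}

\subsection{Construction of $J$}
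Take $G_1$ and $T_{j,l}$ from Lemma \ref{column}. Apply Lemma \ref{row} with $nL$ in place of $L$, and label the resulting vectors $\kappa_{i,l}$. Let $G=G_1\times H\times\Z_n$, so that $|G|\le n^C$. We use counting measure on the last two factors. A change of normalization only multiplies $J$, $F_j$ and $F_i^*$ by constants. For $F=F(x,y,z)$ define
\[
J(A)F=\sum_{i,l}\kappa_{i,l}*h_{i,l},\qquad h_{i,l}(x,y,z)=\sum_jA_{ij}\,(T_{j,l}F)(x,y,z+j),
\]
where $T_{j,l}$ acts in $x$ and the convolution acts in $y$. This is a convolution operator on $G$ that depends linearly on $A$.

By \eqref{rowest} and \eqref{mink},
\[
\|J(A)F\|_r^p\lesssim\sum_y\Big(\sum_{i,l,z}\|h_{i,l}(\cdot,y,z)\|_r^r\Big)^{p/r}.
\]
Fix $y$. Apply the definition of $\|A\|_{p\to r}$ for each $(x,z,l)$, then \eqref{mink}, and then translate in $z$. The term with this $y$ is seen to be at most
\[
\|A\|_{p\to r}^p\sum_j\Big(\sum_{z,l}\|T_{j,l}F(\cdot,y,z)\|_r^r\Big)^{p/r}\le8^p\|A\|_{p\to r}^p\sum_z\|F(\cdot,y,z)\|_p^p,
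\]
where we used $p/r\le1$ and \eqref{col}. Summing in $y$ proves the upper bound.

Let $F_j=f_j\otimes\delta_0\otimes\delta_j$. These are disjointly supported unit vectors, and
\[
J(A)F_j(x,y,0)=\sum_iA_{ij}U_i(x,y),\qquad U_i:=\sum_lu_l\otimes\kappa_{i,l}.
\]
The $U_i$ are disjointly supported unit vectors of $L^r$. Let $F_i^*$ be the norming functional of $U_i\otimes\delta_0$, which has the same support. Then $\langle J(A)F_j,F_i^*\rangle=A_{ij}$. Testing $J(A)$ on linear combinations of the $F_j$ and of the $F_i^*$ gives the lower bound. \qed

\section{Proof of Theorem \ref{euclid}}\label{s4}

Let $G=\prod_{k=1}^t\Z_{N_k}$, viewed as the group of integer points of the torus $\T_G=\prod_k\R/N_k\Z$. The characters of $\T_G$ are $e_\nu(\theta)=e(\sum_k\nu_k\theta_k/N_k)$, $\nu\in\Z^t$. A convolution operator $T$ on $G$ is a combination of translations, so it acts on $\T_G$ too. We write $Te_\nu=\widehat T(\nu)e_\nu$, and $\|T\|$ for the norm from $L^p(G)$ to $L^r(G)$. Note that $|\widehat T(\nu)|\le\|T\|$.

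\begin{lemma}\label{transfer}
Let $1<p\le r<\infty$ and $0<\delta\le1/4$. There is an integer $D$, independent of $G$, with the following property. Let $B=\{\nu\in\Z^t:|\nu_k|<DN_k\text{ for all }k\}$, and let $h:\Z^t\to\Z^d$ be a homomorphism that is injective on $B$. Then there are numbers $b_\nu$ with $|b_\nu|\le1$ such that the symbols
\[
a_T(\xi)=\sum_{\nu\in B}b_\nu\widehat T(\nu)\chi(\xi-h(\nu))
\]
satisfy $\|a_T\|_{M_p^r}\le C\|T\|$. Moreover, there is a linear map $\mathcal R$ from $M_p^r$ to the operators on $G$ such that
\[
\mathcal Ra_T=T,\qquad\|\mathcal Ra\|\le C(1-2\delta)^{-t}\|a\|_{M_p^r}.
\]
The constant $C$ depends only on $p$, $r$ and $\varphi$.
\end{lemma}

\begin{proof}
\emph{Step 1: choices in one variable.} Let $\sigma=\delta/3$ and $\psi=(2\sigma)^{-1}1_{[-\sigma,\sigma]}$. Let $\lambda\ge1$ be the norm of convolution with $\psi$ from $L^p(\R/\Z)$ to $L^r(\R/\Z)$. Choose nonnegative unit vectors $g_1\in L^p(\R/\Z)$ and $g_2\in L^{r'}(\R/\Z)$ with
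\[
\int_0^1\!\!\int\psi(z)g_1(y-z)g_2(y)\,dz\,dy\ge(1-\sigma)\lambda.
\]
On average over simultaneous translations of $g_1$ and $g_2$, the region $y-z\notin[0,1)$ contributes at most the fraction $\sigma$ of this integral. After a suitable translation we may therefore regard $g_1,g_2$ as functions on $\R$ supported in $[0,1)$, with $\int_\R(\psi*g_1)g_2\ge(1-\sigma)^2\lambda$.

Let $\Phi$ be the Fej\'er kernel on $\R$ with $\widehat\Phi(\xi)=(1-|\xi|/D)_+$, and put
\[
\varpi_j=\lambda^{-1}\int_0^1(\Phi^{*4}*\psi*g_1)(y+j)\,g_2(y)\,dy,\qquad j\in\Z.
\]
These numbers are nonnegative, and periodization shows that $\sum_j\varpi_j\le1$. Since $\Phi^{*4}$ is an approximate identity as $D\to\infty$, we can fix $D$ so that $\varpi_0\ge1-\delta$.

On each $\Z_{N_k}$, the operator $f\mapsto\sum_j\varpi_jf(\cdot-j)$ is within $2\delta$ of the identity on $L^p$. The tensor product $\Omega$ of these operators is therefore invertible on $L^p(G)$, and the norm of $\Omega^{-1}$ there is at most $(1-2\delta)^{-t}$.

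\emph{Step 2: passage to the torus.} For $F$ on $\T_G$ let $\widetilde TF=\lambda^{-t}T(\psi^{\otimes t}*F)$. The function $\mathcal F(y)=\|F(y+\cdot)\|_{L^p(G)}$ is $\Z^t$-periodic, and
\[
\|\widetilde TF(y+\cdot)\|_{L^r(G)}\le\lambda^{-t}\|T\|\,(\psi^{\otimes t}*\mathcal F)(y).
\]
Taking the $L^r$ norm over $y\in[0,1)^t$ and using Lemma \ref{tensor}, we obtain $\|\widetilde T\|_{L^p(\T_G)\to L^r(\T_G)}\le\|T\|$. Also $\widetilde Te_\nu=b_\nu'\widehat T(\nu)e_\nu$, where $b'_\nu$ is independent of $T$ and $|b_\nu'|\le1$.

\emph{Step 3: passage to $\R^d$.} Convolution with $\Phi^{\otimes t}$ acts on $\T_G$ as convolution with
\[
\Phi_G=\sum_{\nu\in B}\beta_\nu e_\nu\ge0,\qquad\beta_\nu=\prod_k\Big(1-\frac{|\nu_k|}{DN_k}\Big)_+.
\]
Define $\eta:\R^d\to\T_G$ by $e_\nu(\eta x)=e(\langle h(\nu),x\rangle)$, and let
\[
Vf(\theta,y)=\int_{\R^d}\Phi_G(\theta-\eta x)\varphi(y-x)f(x)\,dx,\qquad(\theta,y)\in\T_G\times\R^d.
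\]
The kernel is nonnegative and has integral $1$ in $(\theta,y)$. It also has integral $1$ in $x$, because $\widehat\varphi(h(\nu))=0$ for $\nu\in B\setminus\{0\}$. Hence $V$ and $V^{\mathsf T}$ are contractions on all Lebesgue spaces. Explicitly,
\[
Vf=\sum_\nu\beta_\nu e_\nu\otimes\big[\varphi*(e(-\langle h(\nu),\cdot\rangle)f)\big],\qquad V^{\mathsf T}(e_\nu\otimes g)=\beta_\nu e(\langle h(\nu),\cdot\rangle)\,(\varphi*g).
\]
Thus, with $b_\nu=\beta_\nu^2b_\nu'$, we have $a_T(D)=V^{\mathsf T}(\widetilde T\otimes\widehat\varphi(D))V$. Since $\widehat\varphi(D)$ maps $L^p$ to $L^r$, the upper bound follows.

\emph{Step 4: the left inverse.} For $f$ on $G$ and $i=1,2$, define $f^{(i)}$ on $\T_G$ by $f^{(i)}(x+y)=f(x)g_i^{\otimes t}(y)$, where $x\in G$ and $y\in[0,1)^t$. Given $a\in M_p^r$, define an operator $S_a$ on $G$ by
\[
\langle S_af,g\rangle=\big\langle a(D)V^{\mathsf T}(f^{(1)}\otimes\varphi),\,V^{\mathsf T}(g^{(2)}\otimes\varphi)\big\rangle.
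\]
Then $\|S_a\|\lesssim\|a\|_{M_p^r}$. For $a=a_T$, expand $f^{(1)}$ and $g^{(2)}$ in Fourier series. By the injectivity of $h$ and the support of $\widehat\varphi$, only pairs of opposite frequencies contribute. With $c=\int\varphi^{*5}\varphi^{*2}>0$ we get
\[
\langle S_{a_T}f,g\rangle=c\,\langle\widetilde T(\Phi_G^{*4}*f^{(1)}),g^{(2)}\rangle=c\,\langle T\Omega f,g\rangle.
\]
So $\mathcal Ra=c^{-1}S_a\Omega^{-1}$ has the required properties.
\end{proof}

Now let $G$ and $J$ be as in Theorem \ref{finite}, and write $G$ as a product of $t\le\log_2|G|\le C\log n$ cyclic groups. Choose $\delta$, independently of $n$, so small that $(1-2\delta)^{-t}\le n^\epsilon$. The homomorphism
\begin{equation}\label{hom}
h(\nu)=\Big(\sum_{k=1}^t\nu_k\prod_{k'<k}2DN_{k'},\,0,\dots,0\Big)
\end{equation}
is injective on $B$, and there $|h(\nu)|\le(2D)^t|G|\le n^C$. Put
\[
\mathcal JA=a_{J(A)},\qquad(\mathcal Pa)_{ij}=\langle(\mathcal Ra)F_j,F_i^*\rangle.
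\]
By the disjointness of supports, $\|\mathcal Pa\|_{p\to r}\le\|\mathcal Ra\|$, so these maps have the stated properties. For the last assertion take $\delta=1/(4t)$, so that $(1-2\delta)^{-t}\le2$. \qed

\section{Proof of Theorems \ref{nogo} and \ref{critical}}\label{s5}

\subsection{Proof of Theorem \ref{nogo}}
Let $\Delta\ge1$ be the maximum of $\|a\|_*/\|a\|_{M_p^r}$ on $Y_R\setminus\{0\}$. Put $u=\min(r,p')$ and $v=\max(r,p')$. We may assume that $R$ is large. Apply Theorem \ref{euclid} with $\epsilon=1/(2v)$ and $n=\lfloor R^{1/C}\rfloor$. We will compare random sign matrices with sign matrices of rank one.

Let $\mathbf e=(\mathbf e_{ij})$ be an $n\times n$ matrix of independent signs. For a suitable absolute constant $C_0$, the event $\mathcal G=\{\|\mathbf e\|_{2\to2}\le C_0\sqrt n\}$ has probability at least $1/2$. On this event
\begin{equation}\label{random}
\|\mathbf e\|_{p\to r}\lesssim n^{1/u}.
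\end{equation}
To see this, we may assume by transposition that $u=r$. If $r<2$, use H\"older's inequality and $p<2$. If $r>2$, interpolate with $\|\mathbf e\|_{1\to\infty}=1$ and use $p<r'$.

By \eqref{random}, there is $B\lesssim\Delta n^{1/u}$ such that for each $\mathbf e\in\mathcal G$ we can choose $c(\mathbf e)\in W$ with $\Pi c(\mathbf e)=\mathcal J\mathbf e$ and $\|c(\mathbf e)\|_X\le B$. Set $c(\mathbf e)=0$ off $\mathcal G$, and let
\[
c^{ij}=\E[\mathbf e_{ij}\,c(\mathbf e)]\in W.
\]
The event $\mathcal G$ is invariant under sign changes of rows and columns, so distinct entries of $\mathbf e$ remain orthogonal on $\mathcal G$. Therefore
\begin{equation}\label{lift}
\Pi\Big(\sum_{i,j}A_{ij}c^{ij}\Big)=\mathbb P(\mathcal G)\,\mathcal JA\qquad\text{for every matrix }A.
\end{equation}

Rescale the coordinates of $\C^K$ so that the unit coordinate vectors have norm $1$. Then $|c_k(\mathbf e)|\le B$ for each $k$. Let $\rho=2+\log K$, so that $K^{1/\rho}\le e$, and put $S_k=(\sum_{i,j}|c_k^{ij}|^2)^{1/2}$. Khintchine's inequality holds in $L^\rho$ with constant $\sqrt\rho$. Its dual form and Young's inequality give
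\[
S_k\le\sqrt\rho\,(\E|c_k|^{\rho'})^{1/\rho'}\le\sqrt\rho\,B^{1/\rho}(\E|c_k|)^{1/\rho'}\le e\sqrt\rho\,\Big(\frac BK+\E|c_k|\Big).
\]
By the lattice property, the vector $S=(S_k)$ satisfies $\|S\|_X\le2e\sqrt\rho\,B$.

Let $\sigma_i,\sigma_j'$ be new independent signs. Two applications of Khintchine's inequality, together with Minkowski's inequality, give $\|\sum_{i,j}\sigma_i\sigma_j'c_k^{ij}\|_{L^\rho}\le\rho S_k$. Hence
\[
\E\max_{k:\,S_k\ne0}\frac1{S_k}\Big|\sum_{i,j}\sigma_i\sigma_j'c_k^{ij}\Big|\le K^{1/\rho}\rho\le e\rho.
\]
So for some choice of signs, the matrix $A_{ij}=\sigma_i\sigma_j'$ satisfies $\|\sum A_{ij}c^{ij}\|_X\le2e^2\rho^{3/2}B$. This matrix has $\|A\|_{p\to r}=n^{1/r+1/p'}=n^{1/u+1/v}$. By Theorem \ref{euclid} and \eqref{lift},
\[
n^{1/u+1/(2v)}\lesssim\|\mathcal JA\|_{M_p^r}\le\|\mathcal JA\|_*\lesssim(\log K)^{3/2}\Delta\,n^{1/u}.
\]
This proves the theorem with $\gamma=1/(2vC)$. \qed

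\subsection{Proof of Theorem \ref{critical}}

\subsubsection{Construction of the symbol}
Assume first that $p<2$, and put $\kappa=d(1/p-1/2)$. For $n\ge2$ let $A^{(n)}$ be the upper left $n\times n$ corner of $A$, and let $G,J$ be given by Theorem \ref{finite} with $r=p$.

For odd $M$, let $Q_M$ be the convolution operator on $\Z_M^d$ with symbol $M^{-\kappa}e(|\nu'|^2/M)$. Its kernel with respect to counting measure has constant modulus $M^{-d/p}$. Interpolation between $L^1$ and $L^2$, together with a test on a point mass, shows that its norm on $L^p$ is $1$. Thus $J(A^{(n)})\otimes Q_M$ has norm comparable to $\|A^{(n)}\|_{p\to p}$, and its symbol is bounded by $CnM^{-\kappa}\sup|A_{ij}|$.

Apply Lemma \ref{transfer} to this operator with $\delta=1/(4t)$, where $t$ is the number of cyclic factors of $G\times\Z_M^d$. Use the homomorphism $(\nu,\nu')\mapsto h(\nu)+C_n'\nu'$, where $h$ is given by \eqref{hom} for $G$ and $C'_n$ is a large integer. Both $t$ and $C_n'$ are independent of $M$. The resulting symbol is supported in $\{|\xi|\le C_nM\}$, with $C_n\geq1$ independent of $M$.

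For a large $R_n=2^{k_n}$, choose an odd $M$ between $R_n/(8C_n)$ and $R_n/(4C_n)$, and translate the symbol by $(R_n,0,\dots,0)$. We obtain a symbol $a_n$ that is linear in $A$, is supported in $\{3R_n/4\le|\xi|\le5R_n/4\}$, and satisfies
\begin{equation}\label{block}
\|a_n\|_{M_p^p}\approx\|A^{(n)}\|_{p\to p},\qquad\|\partial^\alpha a_n\|_\infty\le C_\alpha\Gamma_nR_n^{-\kappa}\sup_{i,j}|A_{ij}|.
\end{equation}
Here $\Gamma_n=n(8C_n)^\kappa$ does not depend on $R_n$. Set $R_1=2^{10}$, and choose the $R_n$ successively so that
\begin{equation}\label{growth}
R_n\ge R_{n-1}^2,\qquad\Gamma_n\le\omega(R_n/2),\qquad\Gamma_nR_n^{-\kappa/2}\le2^{-n}.
\end{equation}
Then $a_A=\sum_{n\ge2}a_n$ satisfies \eqref{symb}.

If $p>2$, we use the symbol constructed for $p'$ and $A^{\mathsf T}$. Since $M_p^p=M_{p'}^{p'}$, \eqref{block} remains valid with $\kappa=d|1/2-1/p|$.

Write $T_n=a_n(D)$ and $\widetilde\Lambda_n=\Lambda_{k_n-1}+\Lambda_{k_n}+\Lambda_{k_n+1}$. Then $T_n=T_n\widetilde\Lambda_n=a_A(D)\widetilde\Lambda_n$. If (3) holds, the $T_n$ are therefore uniformly bounded on $L^p$, and (1) follows from \eqref{block}. Since (2) clearly implies (3), it remains to derive (2) from $\|A\|_{p\to p}\le1$.

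\subsubsection{Summation of the blocks}
For $p<2$ we claim that
\begin{equation}\label{sum}
\Big(\sum_n\|T_nf_n\|_p^p\Big)^{1/p}\lesssim\big\|\sup_n|f_n|\big\|_p.
\end{equation}
We may assume that only finitely many $f_n$ are nonzero. Let $F=\sup_n|f_n|$, $g_n=\widetilde\Lambda_nf_n$, and $I_l=l+[0,1)^d$ for $l\in\Z^d$. Let $\mathcal H$ be the function whose value on $I_l$ is
\[
\mathcal H_l=\sum_{l'}(1+|l-l'|)^{-d-1}\|F\|_{L^p(I_{l'})}.
\]
Then $\|\mathcal H\|_p\lesssim\|F\|_p$. The decay of the kernel of $\widetilde\Lambda_n$, with the inequalities of Young and H\"older and the maximal theorem, gives
\[
\|g_n\|_{L^p(I_l)}\lesssim\mathcal H_l,\qquad|g_n|\lesssim R_n^{d/p}\mathcal H,\qquad\big\|\sup_n|g_n|\big\|_p\lesssim\|F\|_p.
\]
Split $g_n=g_n'+g_n''$, where $g_n'$ is the restriction of $g_n$ to $\{|g_n|\le R_n^{d/(2p)}\mathcal H\}$.

If $n$ is the largest index with $g_n''(x)\ne0$, then by \eqref{growth}
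\[
\sum_{j<n}|g_j(x)|^p\lesssim R_{n-1}^d\mathcal H(x)^p\le R_n^{d/2}\mathcal H(x)^p\le|g_n(x)|^p.
\]
Thus $\sum_n|g_n''|^p\lesssim\sup_n|g_n|^p$ pointwise. Since the $T_n$ are uniformly bounded on $L^p$, we get $\sum_n\|T_ng_n''\|_p^p\lesssim\|F\|_p^p$.

For the other part, we have
\[
\|g_n'\|_{L^2(I_l)}\lesssim\big(R_n^{d/(2p)}\mathcal H_l\big)^{1-p/2}\mathcal H_l^{p/2}=R_n^{\kappa/2}\mathcal H_l.
\]
Multiply the kernel of $T_n$ by a smooth cutoff of unit scale that equals $1$ on $I_l-I_{l'}$. By \eqref{block} and integration by parts, the Fourier transform of the product is $O(\Gamma_nR_n^{-\kappa}(1+|l-l'|)^{-d-1})$. This bounds the norm of $1_{I_l}T_n1_{I_{l'}}$ on $L^2$. H\"older's inequality on each cube and \eqref{growth} now give
\[
\|T_ng_n'\|_p\le\Big(\sum_l\|T_ng_n'\|_{L^2(I_l)}^p\Big)^{1/p}\lesssim\Gamma_nR_n^{-\kappa/2}\|\mathcal H\|_p\lesssim2^{-n}\|F\|_p.
\]
This proves \eqref{sum}.

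For $p>2$ the same argument applies to the adjoints of the $T_n$ on $L^{p'}$, and duality yields
\begin{equation}\label{sumdual}
\Big\|\sum_n|T_nf_n|\Big\|_p\lesssim\Big(\sum_n\|f_n\|_p^p\Big)^{1/p}.
\end{equation}

Finally, $\Lambda_ka_A(D)=T_n\Lambda_k$ if $|k-k_n|\le1$, and $\Lambda_ka_A(D)=0$ if there is no such $n$. Boundedness on $B_p^{s,q}$ follows at once from \eqref{block}. To obtain \eqref{map}, apply \eqref{sum} or \eqref{sumdual} to $f_n=2^{s(k_n+i)}\Lambda_{k_n+i}f$ for $i=-1,0,1$. This proves (2). \qed

\begin{thebibliography}{99}

\bibitem{Ar} C. Arhancet, \emph{Unconditionality, Fourier multipliers and Schur multipliers}, Colloq. Math. \textbf{127} (2012); arXiv:1111.1664.

\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975).

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. \textbf{81} (1965).

\bibitem{Ga} R. G. Gallager, \emph{Information Theory and Reliable Communication}, Wiley, 1968.

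\bibitem{GS} G. Garrig\'os and A. Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. \textbf{342} (2008); arXiv:0708.2828.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{On the Hardy--Littlewood majorant problem}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011); arXiv:0902.0943.

\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960).

\bibitem{Ko} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., 2005.

\bibitem{MS} G. Mockenhaupt and W. Schlag, \emph{On the Hardy--Littlewood majorant problem for random sets}, J. Funct. Anal. \textbf{256} (2009).

\bibitem{Pa} B. J. Park, \emph{Boundedness of pseudo-differential operators of type $(0,0)$ on Triebel--Lizorkin and Besov spaces}, Bull. Lond. Math. Soc. \textbf{51} (2019).

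\bibitem{Pi} G. Pisier, \emph{Some results on Banach spaces without local unconditional structure}, Compositio Math. \textbf{37} (1978).

\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. \textbf{202} (2011).

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948).

\bibitem{Za} M. Zafran, \emph{Interpolation of multiplier spaces}, Amer. J. Math. \textbf{101} (1979).

\end{thebibliography}

\end{document}
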